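# Smooth Cocycles for Semilinear Stochastic Evolution Equations: A Short Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammed, Zhang and Zhao showed that the mild solutions of a semilinear stochastic evolution equation with linear multiplicative noise form a smooth, compacting, perfect cocycle. This article gives a short proof of their theorem. The linear solution operator, minus the semigroup, is Hölder continuous in both time variables in a Schatten norm. Once this is known, perfection follows from Fubini's theorem, and the nonlinear equation can be solved path by path. No Wong–Zakai approximation is needed. Three assertions in the original statement require an additional hypothesis. We prove them with that hypothesis and show that they fail without it.

*AMS subject classifications.* 60H15, 37H05, 37L55.

*Key words and phrases.* Perfect cocycle, stochastic evolution equation, Schatten class.

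## 1. Introduction

Stable and unstable manifolds describe a dynamical system near a hyperbolic equilibrium. For a stochastic evolution equation (see) they can be obtained from Ruelle's ergodic theory [Ru], but only after the solutions have been assembled into a differentiable cocycle defined for every noise path. In infinite dimensions this first step is a real obstacle. Each solution is determined up to a null set that depends on its initial state, and even a linear equation may have no continuous flow ([Sk], [G-P]).

Mohammed, Zhang and Zhao constructed such a cocycle for the equation
$$du=-Au\,dt+F(u)\,dt+Bu\,dW,\qquad u(0)=x, \tag{1.1}$$
in a Hilbert space ([M-Z-Z.1], Theorem 2.6). Their stable manifold theorem for (1.1) rests on it [M-Z-Z.2]. Their proof lifts the semigroup $T_t=e^{-tA}$ to spaces of Hilbert–Schmidt operators and estimates a chaos series by maximal inequalities, under three alternative hypotheses. The perfect cocycle property is then derived from an operator-valued Wong–Zakai theorem, uniform in the initial and final times, for which the reader is referred to an adaptation of [Tw].

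The purpose of this article is to reach their theorem by a shorter route (Theorem 2.3). There are three steps.

- One contraction argument solves the linear equation in a Schatten class, for all three hypotheses at once. The inequality $\|S\|_4^2\le\|S\|\,\|S\|_2$ turns the summability hypothesis into a Hölder estimate in the two time variables, so Kolmogorov's criterion applies in the plane (Theorem 2.1).
- The whole linear flow is treated as one random point of a function space. Fubini's theorem makes this point exactly equivariant under the Wiener shift (Theorem 2.2).
- The solution of (1.1) is a deterministic continuous function of that point (Lemma 2.3). Measurability and adaptedness are then automatic.

Several ingredients come from earlier work. Random evolution operators for linear parabolic equations were constructed in [F-S] and [B-F], and the Hilbert–Schmidt method is developed in Flandoli's book [F]. The closest precedent for our first step is due to Goldys and Peszat, who solve linear equations in Schatten classes ([G-P], Section 5). They also apply Kolmogorov's criterion in both time variables to equations with bounded generator. Their notion of flow does not involve the shift. Subtracting the semigroup and passing to a random integral equation are both taken from [M-Z-Z.1].

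Lemma 2.1 is a form of the uniform smoothness of Schatten classes ([TJ], [B-C-L], [R-X]; compare its use for random matrix products in [H-N-T-W]). The perfection argument is a classical device of ergodic theory ([Z], Appendix B; see [A-S] for cocycles). We prove both in the form needed. Writing the solution as a continuous function of an enriched noise is the viewpoint of rough path theory. Rough path constructions of cocycles, such as [G-R], require the noise coefficient to act on a scale of spaces attached to $A$, which is not assumed here.

Read literally, Theorem 2.6 of [M-Z-Z.1] is false in three places. (Our numbering and comments refer to the arXiv text of March 2005.)

- Compactness of the cocycle requires compactness of $T_t$.
- The Hilbert–Schmidt property of the derivatives requires $t>0$ and a condition on $\|T_t\|_2$ which depends on the order of the derivative.
- Logarithmic integrability of the derivatives requires a growth bound on the derivatives of $F$.

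Section 3 gives counterexamples. Theorem 2.3 contains these three assertions with the qualifications just listed, and all the other assertions without qualification. The particular partial differential equations in Sections 3 and 4 of [M-Z-Z.1] are not considered.

We now fix notation. Let $H$ be a real separable Hilbert space with norm $|\cdot|$. The uniform norm of a linear or multilinear map is $\|\cdot\|$. For $1\le q<\infty$, the Schatten class $S_q$ is the separable Banach space of compact operators on $H$ whose singular values lie in $\ell^q$, with norm $\|\cdot\|_q$. These norms decrease in $q$ and dominate $\|\cdot\|$. They satisfy Hölder's inequality $\|SS'\|_q\le\|S\|_{q_1}\|S'\|_{q_2}$ for $1/q=1/q_1+1/q_2$, where $\|\cdot\|_\infty:=\|\cdot\|$. A $j$-linear map $Z$ is *Hilbert–Schmidt* if
$$\|Z\|_2^2:=\sum_{n_1,\dots,n_j}|Z(e_{n_1},\dots,e_{n_j})|^2<\infty$$
for an orthonormal basis $(e_n)$.

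A map is of class $C^{k,\epsilon}$, $0<\epsilon\le1$, if it is Fréchet $C^k$ and its $k$-th derivative is $\epsilon$-Hölder on bounded sets. Its derivatives up to order $k$ are then bounded on bounded sets.

**Definition 1.1.** Let $(\theta_t)$ be a measure-preserving flow on $(\Omega,\mathcal F,P)$. A jointly measurable map $U:\mathbb R^+\times H\times\Omega\to H$ is a *perfect $C^{k,\epsilon}$ cocycle* if, for every $\omega$:

(i) $U$ is continuous in $(t,x)$ and of class $C^{k,\epsilon}$ in $x$;

(ii) $U(0,x,\omega)=x$ and $U(s+t,x,\omega)=U(t,U(s,x,\omega),\theta_s\omega)$ for all $s,t\ge0$ and $x\in H$.

From stochastic analysis we use the Itô integral in $H$, its Fubini theorem ([D-Z], Chapter 4), and Kolmogorov's criterion in the following form ([R-Y], Theorem I.2.1). If a random field $Y$ on a square in $\mathbb R^2$, with values in a separable Banach space, has finite $p$-th moments and satisfies $E\|Y(z)-Y(z')\|^p\le C|z-z'|^{2+\delta}$ for some $\delta>0$, then it has a continuous version with $E\sup_z\|Y(z)\|^p<\infty$.

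## 2. Cocycles generated by semilinear stochastic evolution equations

The setting is that of [M-Z-Z.1]. The operator $A$ has an orthonormal basis of eigenvectors $e_n$ with eigenvalues $\mu_n>0$, and $T_te_n=e^{-\mu_nt}e_n$ for $t\ge0$. It is convenient to put
$$T_t:=0\quad\text{for }t<0.$$

The Brownian motion $W$ takes values in a separable Hilbert space $\mathcal E$. Its covariance space $K$ has an orthonormal basis $(f_i)$, and the embedding $K\subset\mathcal E$ is Hilbert–Schmidt. Thus $W=\sum_iW^if_i$ with independent real Brownian motions $W^i$. We use the canonical two-sided Wiener space $(\Omega,\mathcal F,P)$, with its Borel $\sigma$-field and the shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Let $\mathcal F_{s,t}$ be generated by the null sets and the increments of $W$ on $[s,t]$, and put $\mathcal F_t:=\mathcal F_{-\infty,t}$.

The coefficient $B$ is a bounded linear map from $H$ into the Hilbert–Schmidt operators $K\to H$. Write $B_ix:=B(x)f_i$. Throughout we assume:

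*Condition* (H):
$$\beta^2:=\sum_i\|B_i\|^2<\infty,\qquad \sigma^2:=\sum_n\mu_n^{-1}\sum_i|B_ie_n|^2<\infty.$$

This covers every case of Theorem 2.6 in [M-Z-Z.1]. Condition (B) of that paper makes $B$ bounded from $H$ into $L(\mathcal E,H)$. Hence $\|B_i\|\le C|f_i|_{\mathcal E}$ and $\beta<\infty$. The condition $\sigma<\infty$ is the hypothesis of their Theorem 2.3. It also holds under the hypotheses of their Theorems 2.1 and 2.2, each of which gives $\sum_n\mu_n^{-1}<\infty$.

### *(a) The linear equation*

Fix an even integer $p\ge10$, and put $\mathcal L:=L^p(\Omega,S_p)$. Thus $\|X\|_{\mathcal L}^p=E\operatorname{tr}(X^*X)^{p/2}$.

**Lemma 2.1.** *Let $J$ be a bounded interval. Let $G_i:J\to\mathcal L$ be measurable and adapted, and suppose the right side of (2.1) is finite. Then there is an element $\sum_i\int_JG_i\,dW^i$ of $\mathcal L$ whose value at each $x\in H$ is a.s. the Itô integral $\sum_i\int_JG_ix\,dW^i$, and*
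$$\Big\|\sum_i\int_JG_i\,dW^i\Big\|_{\mathcal L}^2\le C_p\sum_i\int_J\|G_i(r)\|_{\mathcal L}^2\,dr. \tag{2.1}$$

*Proof.* Let $X,G\in\mathcal L$, and let $\xi$ be a centred real Gaussian variable independent of $(X,G)$. The function $f(\lambda):=\|X+\lambda\xi G\|_{\mathcal L}^p$ is the expected trace of a product of $p$ factors, each affine in $\lambda$. Since $E\xi=0$, we have $f'(0)=0$. The product rule and Hölder's inequality give
$$f''\le p(p-1)f^{1-2/p}\|\xi G\|_{\mathcal L}^2.$$
Hence, for $\delta>0$,
$$\big((f+\delta)^{2/p}\big)''\le\tfrac2p(f+\delta)^{2/p-1}f''\le2(p-1)\|\xi G\|_{\mathcal L}^2.$$
Integrate twice and let $\delta\to0$. This yields
$$\|X+\xi G\|_{\mathcal L}^2\le\|X\|_{\mathcal L}^2+C_p\,E\xi^2\,\|G\|_{\mathcal L}^2.$$

Suppose the $G_i$ are adapted step functions, only finitely many of them nonzero. The integral is then a finite sum of terms $G_i(r_l)(W^i(r_{l+1})-W^i(r_l))$. Adding them one at a time, in order of increasing $l$, gives (2.1). Such step functions are dense among the stated integrands, and evaluation at $x$ commutes with the limit. ∎

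The next lemma contains all we need to know about $T_t$ in this part.

**Lemma 2.2.** *For $h>0$ put $\kappa_h(v):=\min(1,h/|v|)$. For $r>0$ and $v,b\in\mathbb R$,*
$$\sum_i\|B_iT_r\|_p^2\le\beta\sigma r^{-1/2}, \tag{2.2}$$
$$\|T_{v+h}-T_v\|\le\kappa_h(v),\qquad\int_0^\infty r^{-1/2}\kappa_h(r-b)^2\,dr\le6h^{1/2}. \tag{2.3}$$

*Proof.* We have $\|S\|_p^2\le\|S\|_4^2\le\|S\|\,\|S\|_2$. By the Cauchy–Schwarz inequality and $e^{-2\mu r}\le1/(\mu r)$,
$$\sum_i\|B_iT_r\|_p^2\le\sum_i\|B_i\|\,\|B_iT_r\|_2\le\beta\Big(\sum_{n,i}e^{-2\mu_nr}|B_ie_n|^2\Big)^{1/2}\le\beta\sigma r^{-1/2}.$$

The norm $\|T_{v+h}-T_v\|$ is at most $1$, and it vanishes for $v<-h$. For $v>0$ it is at most $\sup_{\mu>0}h\mu e^{-\mu v}\le h/v$.

In the integral, $(0,h)$ contributes at most $2h^{1/2}$. The rest contributes at most $h^{-1/2}\int_{\mathbb R}\kappa_h^2=4h^{1/2}$. ∎

For an operator-valued function $y(s,t)$, write
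$$\Phi_y(s,t):=T_{t-s}+y(s,t).$$
Let $\mathcal C$ be the set of continuous maps $y:\mathbb R^2\to S_p$ which vanish for $t\le s$ and satisfy
$$\Phi_y(s,t)=\Phi_y(r,t)\Phi_y(s,r),\qquad s\le r\le t. \tag{2.4}$$
With locally uniform convergence, $\mathcal C$ is a Polish space containing $0$. The translations $(\tau_hy)(s,t):=y(s+h,t+h)$ act continuously on it.

**Theorem 2.1.** *There is a Borel map $Y:\Omega\to\mathcal C$ such that $\Phi:=\Phi_Y$ has the following properties.*

*(i) For $s\le t$, $Y(s,t)$ is $\mathcal F_{s,t}$-measurable, and $m(s,t):=\sup_{s\le s'\le t'\le t}\|\Phi(s',t')\|$ has moments of all orders.*

*(ii) If $s\le t$ and $\xi\in L^2(\Omega,H)$ is $\mathcal F_s$-measurable, then a.s.*
$$\Phi(s,t)\xi=T_{t-s}\xi+\int_s^tT_{t-r}B\Phi(s,r)\xi\,dW(r). \tag{2.5}$$

*(iii) For each $h\in\mathbb R$, $Y\circ\theta_h=\tau_hY$ a.s.*

*Proof.* We work on $J=[-a,a]$, with constants depending on $a$ and $p$.

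*Construction.* Whenever the functions $B_ig$ satisfy the hypothesis of Lemma 2.1, put
$$(\mathcal Ig)(t):=\sum_i\int_JT_{t-r}B_ig(r)\,dW^i(r).$$
Then
$$\|\mathcal Ig(t)\|_{\mathcal L}^2\le C_p\int_{-a}^t\sum_i\|B_ig(r)\|_{\mathcal L}^2\,dr. \tag{2.6}$$
By (2.1), (2.3) and dominated convergence, $\mathcal Ig$ belongs to the Banach space of continuous adapted paths $J\to\mathcal L$. Give this space the norm $\sup_te^{-\lambda t}\|g(t)\|_{\mathcal L}$. By (2.6), $\mathcal I$ acts on it with norm at most $(C_p\beta^2/2\lambda)^{1/2}$, which is less than $1$ for large $\lambda$.

By (2.2), $\mathcal I$ can also be applied to $r\mapsto T_{r-s}$. For $s\in J$ define
$$Y(s,\cdot):=(I-\mathcal I)^{-1}\mathcal I\,T_{\cdot-s},\qquad\text{so that}\qquad Y(s,\cdot)=\mathcal I\Phi(s,\cdot). \tag{2.7}$$
The Neumann series shows that $Y(s,t)$ vanishes for $t\le s$, is $\mathcal F_{s,t}$-measurable for $t\ge s$, and does not depend on $a$. Also $\|Y(s,t)\|_{\mathcal L}\le C$ on $J^2$, and therefore
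$$\sum_i\|B_i\Phi(s,r)\|_{\mathcal L}^2\le C(r-s)^{-1/2},\qquad s<r.$$

*Continuity.* The second formula in (2.7), together with (2.1) and (2.3), gives
$$\|Y(s,t+h)-Y(s,t)\|_{\mathcal L}^2\le C\int_s^a\kappa_h(t-r)^2(r-s)^{-1/2}\,dr\le Ch^{1/2}.$$
For the other variable, use the first formula in (2.7) and (2.6). Since $T_{r+h}-T_r=T_{r/2}(T_{r/2+h}-T_{r/2})$ for $r>0$, Lemma 2.2 gives
$$\begin{aligned}\|Y(s+h,t)-Y(s,t)\|_{\mathcal L}^2&\le C\int_{-h}^\infty\sum_i\|B_i(T_{r+h}-T_r)\|_p^2\,dr\\&\le C\int_0^hr^{-1/2}\,dr+C\int_0^\infty r^{-1/2}\kappa_h(r)^2\,dr\le Ch^{1/2}.\end{aligned}$$
Thus $E\|Y(z)-Y(z')\|_p^p\le C|z-z'|^{p/4}$ on $J^2$, and $p/4>2$. By Kolmogorov's criterion, $Y$ has a version which is continuous on $\mathbb R^2$, and $E\,m(s,t)^p<\infty$.

*The identities.* For constant $\xi$, (2.5) is (2.7) evaluated at $\xi$. It follows for simple $\mathcal F_s$-measurable $\xi$. It extends to the general case because, by independence,
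$$E|\Phi(s,r)\xi|^2\le E\|\Phi(s,r)\|^2\,E|\xi|^2.$$

By the Itô isometry and Gronwall's lemma, the linear equation in (2.5) has only one adapted solution that is locally bounded in $L^2(\Omega,H)$. We use this three times.

First, $\Phi(s,\cdot)e_n$ and $\Phi(r,\cdot)\Phi(s,r)e_n$ solve the same equation from time $r\ge s$. This gives (2.4) a.s. for all rational times, and hence for all times by strong continuity. After a change on a null set, $Y$ is a Borel map into $\mathcal C$.

Second, $\Phi(s,\cdot)e_n\circ\theta_h$ and $\Phi(s+h,\cdot+h)e_n$ both solve the equation driven by $W\circ\theta_h$. With continuity, this gives (iii).

Third, a larger even $p$ produces a.s. the same $\Phi$. Hence $m(s,t)$ has moments of all orders. ∎

It remains to remove the exceptional sets in (iii).

**Theorem 2.2.** *After a change on one null set, the Borel map $Y:\Omega\to\mathcal C$ satisfies*
$$Y(\theta_h\omega)=\tau_hY(\omega)\qquad\text{for all }h\in\mathbb R,\ \omega\in\Omega. \tag{2.8}$$

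*Proof.* The map $g(r,\omega):=\tau_{-r}Y(\theta_r\omega)$ is jointly Borel. Let $\Omega_0$ be the set of $\omega$ for which $g(\cdot,\omega)$ is Lebesgue-a.e. constant. Let $\tilde Y(\omega)$ be that constant on $\Omega_0$, and put $\tilde Y:=0$ elsewhere.

To check measurability, take a bounded metric $d$ on $\mathcal C$ and the standard Gaussian measure $\nu$ on $\mathbb R$. Then $\Omega_0$ is the zero set of $\iint d(g(r,\omega),g(r',\omega))\,\nu(dr)\nu(dr')$. On $\Omega_0$ we have $d(\tilde Y(\omega),y)=\int d(g(r,\omega),y)\,\nu(dr)$ for every $y\in\mathcal C$. So $\Omega_0$ and $\tilde Y$ are Borel.

By Theorem 2.1(iii) and Fubini's theorem, $\tilde Y=Y$ a.s. Finally,
$$g(r,\theta_h\omega)=\tau_hg(r+h,\omega)$$
holds identically. Hence $\Omega_0$ is invariant under every $\theta_h$, and $\tilde Y$ satisfies (2.8) on $\Omega_0$. Off $\Omega_0$, both sides of (2.8) are $0$. ∎

From now on $Y$ denotes this version. It retains the properties in Theorem 2.1.

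### *(b) The semilinear equation*

Assume that $F:H\to H$ is Lipschitz on bounded sets and that $|F(v)|\le c(1+|v|)$. A *mild solution* of (1.1) is a continuous adapted process such that, for each $t\ge0$, a.s.
$$u(t)=T_tx+\int_0^tT_{t-r}F(u(r))\,dr+\int_0^tT_{t-r}Bu(r)\,dW(r). \tag{2.9}$$
There is at most one, by stopping, the Itô isometry and Gronwall's lemma.

The next two lemmas are deterministic. Fix $a>0$, and put $X:=C([0,a],H)$ and $\mathcal Y:=C([0,a]^2,S_p)$. For $y\in\mathcal Y$ write
$$\Phi=\Phi_y,\qquad M:=\sup_{0\le s\le t\le a}\|\Phi(s,t)\|,\qquad(\mathcal Kv)(t):=\int_0^t\Phi(r,t)v(r)\,dr.$$
Consider the following equation in $X$:
$$u=\Phi(0,\cdot)x+\mathcal KF(u). \tag{2.10}$$

**Lemma 2.3.** *Equation (2.10) has a unique solution $u(\cdot,x,y)\in X$. As a function of $(x,y)$, it is Lipschitz on bounded subsets of $H\times\mathcal Y$.*

*If $F$ is $C^{k,\epsilon}$ with $k\ge1$, then $x\mapsto u(\cdot,x,y)\in X$ is $C^{k,\epsilon}$. The derivatives $Z_j(t):=D_x^ju(t,x,y)$, $1\le j\le k$, are norm continuous in $(t,x,y)$ for $t>0$.*

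*Proof.* The right side of (2.10) maps the closed set
$$\{v\in X:\ 1+|v(t)|\le(1+M|x|)e^{cMt}\text{ for all }t\}$$
into itself, and every solution lies in this set by Gronwall's lemma. If $L$ is a Lipschitz constant of $F$ on the corresponding ball, the $n$-th iterate of the map has Lipschitz constant at most $(aML)^n/n!$. This gives existence and uniqueness. Subtracting two equations and applying Gronwall's lemma gives the Lipschitz dependence.

Let $F$ be $C^{k,\epsilon}$. Its derivatives are uniformly continuous on bounded sets, so $v\mapsto F\circ v$ is $C^k$ on $X$. Both $\Phi$ and $\mathcal K$ are continuous affine functions of $y$. Put $V(r):=DF(u(r))$, acting on $X$ by multiplication. Since $\|(\mathcal KV)^n\|\le(aM\|V\|)^n/n!$, the operator $I-\mathcal KV$ has an inverse of norm at most $e^{aM\|V\|}$. By the implicit function theorem, $(x,y)\mapsto u\in X$ is $C^k$.

Differentiating (2.10) in $x$ gives
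$$Z_1=\Phi(0,\cdot)+\mathcal KVZ_1,\qquad Z_j=\mathcal KVZ_j+\mathcal KR_j\quad(j\ge2). \tag{2.11}$$
Here $R_j(r)$ is the sum of the terms
$$D^lF(u(r))\big(Z_{j_1}(r),\dots,Z_{j_l}(r)\big) \tag{2.12}$$
over all partitions of the $j$ arguments into $l\ge2$ blocks, of sizes $j_1,\dots,j_l$.

On a bounded set of $x$, the maps $x\mapsto D^lF(u(\cdot))$, $l\le k$, are bounded and $\epsilon$-Hölder in the supremum norm. So is $x\mapsto(I-\mathcal KV)^{-1}$, by the resolvent identity. Products preserve both properties, so (2.11) passes them to $Z_1,\dots,Z_k$ in turn.

Finally, $\Phi(r,t)$ is norm continuous for $t>r$. By (2.11) and dominated convergence, $Z_j(t)$ is norm continuous in $t>0$. It is also continuous in $(x,y)$, uniformly in $t$. ∎

Solving (2.11) by the Neumann series, we obtain
$$Z_1(t)=\Psi(0,t),\qquad Z_j(t)=\int_0^t\Psi(r,t)R_j(r)\,dr\quad(j\ge2), \tag{2.13}$$
where
$$\Psi(s,t):=\Phi(s,t)+\sum_{n\ge1}\int_{s<r_1<\dots<r_n<t}\Phi(r_n,t)V(r_n)\Phi(r_{n-1},r_n)\cdots V(r_1)\Phi(s,r_1)\,dr. \tag{2.14}$$
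In particular $\|\Psi(s,t)\|\le Me^{aM\|V\|}$.

The following lemma is used only for the Hilbert–Schmidt assertion of the main theorem.

**Lemma 2.4.** *Let $y\in\mathcal C$, let $F$ be $C^{k,\epsilon}$, and let $1\le j\le k$. Suppose that*
$$\eta(r):=\|T_r\|_2<\infty\ \text{ for all }r>0,\qquad\int_0^1\eta(r)^{j-1}\,dr<\infty. \tag{2.15}$$
*Then $Z_j(t)$ is Hilbert–Schmidt for $0<t\le a$.*

*Proof.* Constants may depend on $a,x,y,j,p$. Let $0\le s<t\le a$ and $\ell:=t-s$. Consider an interval $[r,r+h]\subset[s,t]$ for which $q:=2\ell/h\ge p$. Then $\|T_h\|_q=\eta(\ell)^{h/\ell}\ge e^{-\mu_1a}$, and so
$$\|\Phi(r,r+h)\|_q\le\|T_h\|_q+\|y(r,r+h)\|_p\le C\eta(\ell)^{h/\ell}.$$
Using (2.4), split the factors $\Phi$ in (2.14) at the points which divide $[s,t]$ into $p/2$ equal parts. The $n$-th integrand then has at most $n+p/2$ such factors. Each obeys the last estimate, and their exponents satisfy $\sum1/q=1/2$. By Hölder's inequality the integrand has Hilbert–Schmidt norm at most $C^{n+1}\eta(\ell)$. Integrating and summing,
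$$\|\Psi(s,t)\|_2\le C\eta(t-s).$$
This settles the case $j=1$.

For an $H$-valued multilinear map $Z$, put $\|Z\|_*:=\sup_{|z|\le1}\|\langle Z,z\rangle\|_2$. For linear $Z$ this is the operator norm. If $S$ is linear and $G$ is bounded and $l$-linear, summation over basis vectors gives
$$\|SZ\|_2\le\|S\|_2\|Z\|_*,\qquad\|G(Z^1,\dots,Z^l)\|_2\le\|G\|\prod_{i\ge1}\|Z^i\|_2,$$
$$\|G(Z^1,\dots,Z^l)\|_*\le\|G\|\,\|Z^1\|_*\prod_{i\ge2}\|Z^i\|_2.$$
For the last inequality, fix $z$ and the arguments of $Z^2,\dots,Z^l$, and represent the resulting functional of the first slot by a vector.

Put $\eta_j(t):=\eta(2^{-j}t)$. We show by induction that
$$\|Z_j(t)\|_*\le C,\qquad\|Z_j(t)\|_2\le C\eta_j(t).$$
This holds for $j=1$. Since $\eta$ is decreasing and bounded below on $(0,a]$, (2.15) implies the same condition for all smaller orders. The induction hypothesis and (2.12) give
$$\|R_j(r)\|_*\le C\eta_{j-1}(r)^{j-1},\qquad\|R_j(r)\|_2\le C\eta_{j-1}(r)^j.$$
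The first bound is integrable, so $\|Z_j(t)\|_*\le C$ by (2.13). Next estimate $\|\Psi(r,t)R_j(r)\|_2$ by $\|\Psi\|_2\|R_j\|_*$ for $r\le t/2$, and by $\|\Psi\|\,\|R_j\|_2$ for $r>t/2$. In both cases the result is at most $C\eta_j(t)\eta_{j-1}(r)^{j-1}$. Integration in $r$ completes the induction. ∎

We can now prove the main theorem. Its assertions are numbered as in Theorem 2.6 of [M-Z-Z.1].

**Theorem 2.3.** *Assume Condition (H). Let $F$ have linear growth and be Lipschitz on bounded sets. Then there is a jointly Borel map $U:\mathbb R^+\times H\times\Omega\to H$ with the following properties.*

*(i) For each $x$, the process $U(\cdot,x,\cdot)$ is adapted and is the mild solution of (1.1).*

*(ii) $U$ is a perfect $C^{0,1}$ cocycle.*

*(iii) If $T_t$ is compact for $t>0$, then for all $t>0$ and all $\omega$, the image of any bounded set under $U(t,\cdot,\omega)$ is relatively compact.*

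*If $F$ is also $C^{k,\epsilon}$ with $k\ge1$, then:*

*(iv) $U$ is a perfect $C^{k,\epsilon}$ cocycle.*

*(v) For $1\le j\le k$, the map $(t,x,\omega)\mapsto D^jU(t,x,\omega)$ is strongly measurable. Under (2.15), $D^jU(t,x,\omega)$ is Hilbert–Schmidt for all $t>0$, $x$ and $\omega$.*

*(vi) For every $a>0$, the random variable*
$$N:=\sup_{0\le t_1,t_2\le a,\ x\in H}\frac{|U(t_2,x,\theta_{t_1}\omega)|}{1+|x|}$$
*has moments of all orders, so in particular $E\log^+N<\infty$. If $DF,\dots,D^kF$ grow at most polynomially, then for every $\rho>0$,*
$$E\log^+\sup_{0\le t_1,t_2\le a,\ |x|\le\rho,\ 1\le j\le k}\|D^jU(t_2,x,\theta_{t_1}\omega)\|<\infty.$$

*Proof.* Define
$$U(t,x,\omega):=u(t,x,Y(\omega)).$$
By uniqueness in Lemma 2.3, this does not depend on the choice of $a\ge t$. The same lemma shows that $U$ is jointly Borel and has the continuity and smoothness required in (ii) and (iv). It is adapted, because $u(t,x,y)$ is a continuous function of the restriction of $y$ to $[0,t]^2$.

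For $t>0$, $D^jU$ is a norm-continuous function of the point $(t,x,Y(\omega))$ of a separable space. At $t=0$ it is constant. So it is Borel for the norm topology and has separable range. Together with Lemma 2.4, this proves (v).

*Cocycle property and compactness.* By (2.4) and (2.10), for every $\omega$ and all $0\le s\le t$,
$$U(t,x,\omega)=\Phi(s,t)U(s,x,\omega)+\int_s^t\Phi(r,t)F(U(r,x,\omega))\,dr. \tag{2.16}$$
In view of (2.8), this says that $U(s+\cdot,x,\omega)$ solves (2.10) with initial state $U(s,x,\omega)$ and $y=Y(\theta_s\omega)$. Uniqueness gives the cocycle identity, which completes (ii) and (iv).

For (iii), take $s=t-\delta$ in (2.16) and let $x$ range over a bounded set. The operator $\Phi(t-\delta,t)=T_\delta+Y(t-\delta,t)$ is compact, so the first term ranges over a relatively compact set. The second term is $O(\delta)$ uniformly in $x$. Hence the image is totally bounded.

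*Integrability.* Fix $s\in[0,a]$, and put $z(t):=1+|U(t-s,x,\theta_s\omega)|$ for $s\le t\le2a$. Since $m\ge1$, (2.8) and (2.10) give
$$z(t)\le(1+|x|)\,m(0,t)+c\int_s^tm(r,t)z(r)\,dr.$$
Iterate this inequality, using that $m$ increases with its interval. With $M_0:=m(0,2a)$ we get
$$N\le M_0+\sum_{n\ge1}c^n\int_{0<r_1<\dots<r_n<2a}m(0,r_1)m(r_1,r_2)\cdots m(r_n,2a)\,dr.$$
The factors in each integrand are independent, by Theorem 2.1(i), and each is at most $M_0$. By Minkowski's inequality,
$$\|N\|_{L^q}\le\|M_0\|_{L^q}\exp\big(2ac\|M_0\|_{L^q}\big)<\infty,\qquad1\le q<\infty.$$

The trajectories in the second part of (vi) stay in the ball of radius $(1+\rho)N$. By polynomial growth, $DF,\dots,D^kF$ are bounded there by some $\Lambda=C(1+N)^b\ge1$. Hence $\|\Psi\|\le M_0e^{aM_0\Lambda}$ along all these trajectories. Induction in (2.12) and (2.13) gives $\|Z_j\|\le\exp(CM_0\Lambda)$ with a deterministic $C$. Since $E(M_0\Lambda)<\infty$, (vi) follows. The suprema in (vi) are measurable by (2.8) and the continuity in Lemma 2.3.

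*The stochastic equation.* Fix $x$ and write $\xi_s:=F(U(s,x,\cdot))$. This variable is $\mathcal F_s$-measurable, and $|\xi_s|\le c(1+(1+|x|)N)$ for $s\le a$. Apply (2.5) to $\Phi(0,t)x$ and to $\Phi(s,t)\xi_s$ in (2.10). The variables $\Phi(s,r)\xi_s$ are bounded in $L^2(\Omega,H)$ for $0\le s\le r\le a$, so the stochastic Fubini theorem applies. It gives
$$U(t,x)=T_tx+\int_0^tT_{t-s}\xi_s\,ds+\int_0^tT_{t-r}B\Big[\Phi(0,r)x+\int_0^r\Phi(s,r)\xi_s\,ds\Big]dW(r).$$
The bracket equals $U(r,x)$. This is (2.9), and (i) is proved. ∎

**Remarks.**

(i) Suppose $A^{-\alpha}$ is trace class for some $\alpha\in(0,1]$, as in Theorems 2.1 and 2.2 of [M-Z-Z.1]. Then $T_t$ is compact for $t>0$. Minkowski's inequality gives $\|\eta^2\|_{L^{1/\alpha}(0,\infty)}\le\sum_n(\alpha/2\mu_n)^\alpha$, so (2.15) holds for $j\le1+2/\alpha$. In particular it holds for $j=1,2,3$.

(ii) The condition $\sigma<\infty$ was used only to obtain (2.2). If instead $A^{-b}$ is trace class for some $b\ge1$, then $\|T_r\|_{4b}^2\le Cr^{-1/2}$. So (2.2) holds, with another constant, as soon as $\beta<\infty$ and $p\ge4b$. Theorem 2.3 therefore also applies when $-A$ is the Dirichlet Laplacian on a bounded domain of any dimension and $\sum_i\|B_i\|^2<\infty$.

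## 3. Semilinear stochastic evolution equations: counterexamples

Each example below satisfies the hypotheses of Theorem 2.6 in [M-Z-Z.1]. Together they show that the qualifications in parts (iii), (v) and (vi) of Theorem 2.3 cannot be dropped.

### *(a) Compactness and the first derivative*

Take $B=0$ and $F=0$. Every $A$ is then admissible, including $A=I$ on an infinite-dimensional space, and $U(t,\cdot,\omega)=T_t$. So (iii) requires $T_t$ to be compact. Likewise, (v) with $j=1$ requires $T_t$ to be Hilbert–Schmidt, which excludes $t=0$. These are exactly the conditions imposed in Theorem 2.3.

### *(b) Higher derivatives*

Let $H$ be the orthogonal sum of the spaces $\mathbb R^d$, $d=1,2,4,8,\dots$. Let $A=d^\gamma I$ on the block $\mathbb R^d$, where $\gamma>0$, and let $B=0$. Then $\eta(r)^2$ is comparable to $r^{-1/\gamma}$ as $r\to0$, so (2.15) means $j-1<2\gamma$. We show that the Hilbert–Schmidt property fails, for a suitable $F$, whenever $j-1\ge2\gamma$.

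There is a symmetric $j$-linear form $Q_d$ on $\mathbb R^d$ with all coefficients $\pm d^{-1/2}$ and with $\|Q_d\|\le C_j$. This is the Kahane–Salem–Zygmund construction ([K], Chapter 6), which goes as follows. Choose an independent random sign for each multiset of indices. At a fixed $j$-tuple of unit vectors, Hoeffding's inequality gives
$$P(|Q_d|>v)\le2e^{-dv^2/(2\,j!)}.$$
The unit sphere has a $1/(2j)$-net with at most $(1+4j)^d$ points, and $\|Q_d\|$ is at most twice the maximum over $j$-tuples from this net. A union bound, with $v$ large in terms of $j$, gives the required form.

The direct sum $Q$ of the $Q_d$ is a bounded form on $H$, since $j\ge2$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put
$$F(x):=\frac1{j!}\chi(|x|^2)\,Q(x,\dots,x)\,e_1.$$
Then $F$ and all its derivatives are bounded. We have $U(t,0)=0$, and (2.13) gives
$$D^jU(t,0)(v_1,\dots,v_j)=\int_0^te^{-\mu_1(t-r)}Q(T_rv_1,\dots,T_rv_j)\,dr\;e_1.$$
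For $t>0$, each of the $d^j$ tuples of basis vectors from the block $\mathbb R^d$ gives a value of norm at least $c_td^{-1/2-\gamma}$, with $c_t>0$. Therefore
$$\|D^jU(t,0)\|_2^2\ge c_t^2\sum_dd^{\,j-1-2\gamma}=\infty.$$

Thus (2.15) is sharp on this scale of operators. For $\gamma=3/2$ the fourth derivative is not Hilbert–Schmidt, although $A^{-3/4}$ is trace class.

### *(c) Integrability of the derivative*

Let $H=\mathbb R^2$ and $A=I$, with one Brownian motion $W$. Put
$$B(x_1,x_2):=(x_1,0),\qquad F(x_1,x_2):=\big(0,\sin(x_2\,g(x_1))\big),\qquad g(v):=\exp\big(\log^2(1+v^2)\big).$$
The map $F$ is smooth and bounded. The solution starting at $(1,0)$ is $(\zeta(t),0)$, where $\zeta(t)=e^{W(t)-3t/2}$. At this initial state,
$$\frac{\partial U_2}{\partial x_2}(1)=\exp\Big(-1+\int_0^1g(\zeta(r))\,dr\Big).$$
Now $g(\zeta)\ge\exp(4(\log^+\zeta)^2)$, and $\log\zeta(r)$ is Gaussian with variance $r$. Hence $Eg(\zeta(r))=\infty$ for $r>1/8$, and
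$$E\log^+\|DU(1,(1,0),\cdot)\|=\infty.$$
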